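# Oracle Estimation of Latent Spaces from Sparse Longitudinal Networks with Time-Varying Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study longitudinal count networks in which static latent vectors act through a time-varying, possibly indefinite, interaction matrix, and every node has its own baseline at every time point. With $n$ nodes, $T$ snapshots and mean counts of order $\rho$, we show that the minimax squared error per node has the oracle order $\min\{1,(nT\rho)^{-1}\}$ as soon as each snapshot contains of order $\log T$ events in total. Almost all nodes may therefore be isolated in every snapshot. The rate is attained in polynomial time once $n\rho\sqrt T$ exceeds a constant. Up to logarithmic factors, this is the conjectured computational threshold for the two-block model with no degree heterogeneity. In latent dimension at least two, the oracle rate is unattainable when the expected number of events per snapshot tends to zero. As a consequence of the upper bound, the oracle rate is also attained in continuous time whenever the nuisance paths are Hölder continuous of order greater than $1/4$.

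## 1. Introduction

Time-stamped interactions, such as messages or trips, are usually analyzed by cutting time into windows and treating the counts in each window as a network. Short windows let a model follow changes in activity, but they leave few events in each network. In the hourly Citi Bike data of He et al. (2025), a pair of stations shares about $0.01$ rides per window.

Latent space models describe a network through one low-dimensional vector per node (Hoff et al., 2002; Ma et al., 2020). When several networks share these vectors, the main question is how much is gained by pooling them (Zhang et al., 2020; Arroyo et al., 2021; MacDonald et al., 2022; Tian et al., 2024). He et al. (2025) posed this question semiparametrically, with one nuisance baseline for each node and time point. For dense Poisson networks with a static interaction, they attained the oracle rate up to logarithmic factors when $T\lesssim n$. They left open the cases of sparse networks, time-varying and heterophilic interactions, and continuous time stamps. Time-varying interactions have since been treated by Xie and Huang (2026), for dense networks with $T\ll\sqrt n$.

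These analyses rely on estimating the baselines, so every node must take part in many events in every snapshot. For block models without degree parameters, pooling is known to succeed even when each snapshot is useless on its own (Lei and Lin, 2023; Lei et al., 2024). It has not been clear whether this remains possible with $nT$ unknown baselines, continuous latent vectors and a nonlinear link.

In this paper, we show that it does, and that the nuisance parameters cost nothing in the rate. Our estimator attains the oracle rate, without logarithmic factors, under the single condition $n^2\rho\gtrsim\log(eT)$. It runs in polynomial time when $n\rho\sqrt T$ exceeds a constant. Three devices are used. A loss built from pairs of events removes the baselines exactly. A randomized Neumann series removes the interaction matrices up to an exponentially small bias. Finally, paths of length two reduce the search for a starting value to a bounded number of candidates.

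Section 2 specifies the model. Section 3 constructs the estimator, states its error bound and reviews related work. Section 4 gives lower bounds, Section 5 treats continuous time, and Section 6 discusses limitations. All proofs are in the appendices.

## 2. Poisson Latent Space Model with Time-Varying Interactions

### 2.1 Notation and Model Specification

For $1\le t\le T$ and $1\le i\le j\le n$, we observe independent counts

$$
A_{t,ij}=A_{t,ji}\sim\mathrm{Poisson}(\mu_{t,ij}),\qquad 
\mu_{t,ij}=\rho\exp\big(\alpha_{it}+\alpha_{jt}+z_i^\top\Lambda_tz_j+\xi_{t,ij}\big). \tag{1}
$$

The target is $Z=(z_1,\dots,z_n)^\top\in\mathbb R^{n\times k}$, with $k$ fixed. The baselines $\alpha_{it}$ and the symmetric $k\times k$ matrices $\Lambda_t$ are nuisance parameters, with no smoothness or factor structure over time.

The symmetric matrix $\Xi_t=(\xi_{t,ij})$ is a misspecification term. It is zero in the model of main interest and is needed for Section 5. The model of He et al. (2025) has $\rho\asymp1$, $\Xi_t=0$ and a constant positive definite $\Lambda_t$. We write

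$$
\Gamma_t=Z\Lambda_tZ^\top+\Xi_t,\qquad d=n\rho,\qquad m=n^2\rho,\qquad N=Tm .
$$

Up to constants, $d$ is the expected degree in one snapshot, $m$ is the expected number of events in one snapshot, and $N$ is the expected total.

Let $J=I_n-1_n1_n^\top/n$, and let $e_i$ be the $i$th coordinate vector. For matrices, $\langle U,V\rangle=\operatorname{tr}(U^\top V)$. For matrices with $n$ rows, $\langle U,V\rangle_n=\langle U,V\rangle/n$ and $\|U\|_n=\|U\|_{\mathrm F}/\sqrt n$. For $G\in\mathbb R^{n\times n}$, put $\|G\|_J=\|JGJ\|_{\mathrm F}/n$. The projector onto the orthogonal complement of $1_n$ and the columns of $X$ is $P_X^\perp$. Errors are measured by

$$\operatorname{dist}(\hat Z,Z)=\min_{Q\in\mathcal O(k)}\|\hat Z-ZQ\|_{\mathrm F}.$$

Unless stated otherwise, $c,C>0$ depend only on $k$ and on the bound $M$ in Condition 1 below, and may change between occurrences.

### 2.2 Oracle Error Rate and Technical Challenges

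Each node takes part in about $nT\rho$ events. With known nuisance parameters, one would expect $\operatorname{dist}^2(\hat Z,Z)/n\asymp(nT\rho)^{-1}$. We call this the oracle rate. There are three obstacles to attaining it.

First, when $d$ is small, a typical baseline $\alpha_{it}$ is associated with no event at all. It cannot be estimated consistently, so the efficient score cannot be expanded around an estimate of it.

Second, $\Lambda_t$ cannot be conditioned away in the usual manner, because its sufficient statistic involves the unknown $Z$. Plugging in an estimate typically leaves a bias of order $1/m$ in each snapshot. This bias does not average out over time (Neyman and Scott, 1948).

Third, there is no obvious starting value. A single snapshot is too sparse to embed. The sum $\sum_tA_t$ may carry no signal, since $\Lambda_t$ can change sign. The mean of $\sum_tA_t^2$ is generally not of low rank, and its leading eigenvectors are distorted by the baselines.

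## 3. Debiased Tetrad Estimator

**Sample splitting.** Give each event between distinct nodes a random direction, and keep each self-loop with probability $1/2$. Send each remaining event at random to one of four *copies*. The copies are independent. In each of them, the counts of the ordered pairs $(i,j)$ are independent Poisson variables with means $\mu_{t,ij}/8$. In the same way, we can *split* every snapshot into $u$ independent parts, which replaces $(T,\rho)$ by $(Tu,\rho/u)$.

List the events of a snapshot in one copy in random order. Given their number, they are independent with law $\pi_t(i,j)\propto\mu_{t,ij}$. Grouping them in consecutive disjoint pairs gives independent *tetrads* $\tau=(i,j,i',j')$ with law $\nu_t(\tau)=\pi_t(i,j)\pi_t(i',j')$.

Let $L=\lfloor c_0m\rfloor$, where $c_0$ is so small that every snapshot of a copy has at least $8c_0m$ expected events. A snapshot is *usable* if it has at least $4L$ events, and hence $2L$ tetrads. By the Poisson Chernoff bound, it is unusable with probability at most $e^{-cm}$.

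**Removing the baselines.** Define

$$
S_\tau=\tfrac14\big\{(e_i-e_{i'})(e_j-e_{j'})^\top+(e_j-e_{j'})(e_i-e_{i'})^\top\big\}.
$$

For symmetric $G$, we have $\langle S_\tau,G\rangle=(G_{ij}+G_{i'j'}-G_{ij'}-G_{i'j})/2$. The switched tetrad $\bar\tau=(i,j',i',j)$ satisfies $S_{\bar\tau}=-S_\tau$ and $\nu_t(\tau)/\nu_t(\bar\tau)=e^{2\langle S_\tau,\Gamma_t\rangle}$. With $w_t(\tau)=\{\nu_t(\tau)\nu_t(\bar\tau)\}^{1/2}$, pairing $\tau$ with $\bar\tau$ gives

$$
\ell_t(G):=\mathbb E_{\nu_t}e^{-\langle S_\tau,G\rangle}=\sum_\tau w_t(\tau)\cosh\langle S_\tau,G-\Gamma_t\rangle . \tag{2}
$$

Thus $\Gamma_t$ minimizes $\ell_t$, whatever the baselines are.

For a trial value $X$ of $Z$, let $\Lambda_t(X)$ minimize $\ell_t(X\Lambda X^\top)$ over symmetric $\Lambda$. The gradient of the profiled loss with respect to $\langle\cdot,\cdot\rangle_n$ is

$$
g_t(X)=\mathbb E_{\nu_t}\psi_\tau\{\Lambda_t(X)\},\qquad 
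\psi_\tau(\Lambda)=-2n\,e^{-\langle y_\tau,\Lambda\rangle}S_\tau X\Lambda,\qquad y_\tau=X^\top S_\tau X. \tag{3}
$$

**Removing the interaction matrices.** To estimate (3), we must evaluate a function at an unknown minimizer. The next lemma does so with exponentially small bias. For an entire function $f$ from $\mathbb R^p$ to a Euclidean space, put

$$
\|f\|_{\mathrm{an}}=\sup_{\|\lambda\|\le K}\sum_{q\ge0}\|D^qf(\lambda)\|/q!,
$$

where $\|D^qf(\lambda)\|$ is the norm of a multilinear map.

**Lemma 1.** *Let $K\ge1$, let $y\in\mathbb R^p$ be random with $\|y\|\le K$, and put $F(\lambda)=\mathbb Ee^{-\langle y,\lambda\rangle}$. Suppose that $\nabla^2F\succeq K^{-1}I_p$ and that the minimizer $\lambda^*$ of $F$ has norm at most $K$. From $L\ge C$ independent copies of $y$, one can compute a random linear functional $\mathcal A$ such that, for every entire $f$,*

$$
\|\mathbb E\mathcal Af-f(\lambda^*)\|\le Ce^{-cL}\|f\|_{\mathrm{an}},\qquad 
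\mathbb E\|\mathcal Af-f(\lambda^*)\|^2\le C\|f\|_{\mathrm{an}}^2/L .
$$

*Here $c,C$ depend only on $(p,K)$. The functional is a linear combination of partial derivatives of order less than $L$ at one point, and it is computed in time polynomial in $L$.*

We apply Lemma 1 with $y=y_\tau$ and $p=k(k+1)/2$. In a usable snapshot, the first $L$ tetrads give a functional $\mathcal A_t$, and we set

$$
\hat g_t(X)=\frac1L\sum_{l=L+1}^{2L}\mathcal A_t\psi_{\tau_l},\qquad \hat\Lambda_t(X)=\mathcal A_t(\mathrm{id}), \tag{4}
$$

where $\mathrm{id}(\Lambda)=\Lambda$. Both are set to zero in an unusable snapshot.

**Outline of the estimator.** The tuning constants $c_0,K,\delta,\eta,C_0$ depend only on $(k,M)$ and are chosen in the proofs. If $m<C_0$, if $N<C_0n$, or if Step (1) returns nothing, we output any $\hat Z$ with $\hat Z^\top\hat Z=nI_k$, and $\hat G_v=0$.

(1) Compute the initial estimator $\check Z$ of Section 3.3 from the first two copies. Define the convex set
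$$
\mathcal C=\big\{X:\ 1_n^\top X=0,\ \ \check Z^\top X=nI_k,\ \ \max_i\|x_i\|\le4M,\ \ \|X-\check Z\|_n\le\delta\big\},
$$
where $x_i^\top$ is the $i$th row of $X$.

(2) Split each snapshot of the third copy into $u=\lceil m/N^{1/3}\rceil$ parts. This gives $T'=Tu$ snapshots, with $m'=m/u$ in place of $m$. Let $R=\lceil m'\rceil$. Assign these snapshots independently to batches $\mathcal T_1,\dots,\mathcal T_R$ with probabilities
$$p_r=\frac1{2R}+\frac{a}{(R-r+1)^2},$$
where $a\in[1/4,1/2]$ makes them sum to one.

(3) Starting from $X^0=\check Z$, with $\mathcal P_{\mathcal C}$ the Euclidean projection, compute
$$
X^r=\mathcal P_{\mathcal C}\Big\{X^{r-1}-\frac{\eta}{p_rT'}\sum_{t\in\mathcal T_r}\hat g_t(X^{r-1})\Big\},\qquad r=1,\dots,R .
$$

(4) With $X=X^R$, return $\hat Z=\sqrt n\,X(X^\top X)^{-1/2}$. For a probability vector $v\in\mathbb R^T$, compute $\sum_tv_t\hat\Lambda_t(X)$ from the fourth copy. Let $\bar\Lambda$ be its projection onto $\{\|\Lambda\|_{\mathrm F}\le M\}$, and return $\hat G_v=X\bar\Lambda X^\top$.

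### 3.1 Theory

**Condition 1.** For some $M\ge1$ and $b\in[0,1]$:

(i) $\|z_i\|\le M$, $|\alpha_{it}|\le M$, $\|\Lambda_t\|_{\mathrm F}\le M$ and $|\xi_{t,ij}|\le b$ for all $i,j,t$;

(ii) $T^{-1}\sum_t\Lambda_t^2\succeq M^{-1}I_k$;

(iii) $1_n^\top Z=0$ and $Z^\top Z=nI_k$.

Part (iii) is a normalization. Part (ii) asks only that every latent direction be expressed on average. Individual matrices $\Lambda_t$ may be singular or zero, and they may sum to zero. Splitting snapshots preserves the condition.

**Theorem 1.** *Assume Condition 1. There are constants $c,C,C_0$, depending only on $(k,M)$, such that the following hold for all $n$, $T$ and $\rho>0$.*

*(a) The latent vectors satisfy*
$$
\frac1n\,\mathbb E\operatorname{dist}^2(\hat Z,Z)\le C\,r_{n,T},\qquad r_{n,T}=\frac1{nT\rho}+e^{-cn^2\rho}+b^2 .
$$

*(b) For every probability vector $v$,*
$$
\frac1{n^2}\,\mathbb E\Big\|\hat G_v-\sum_tv_tZ\Lambda_tZ^\top\Big\|_{\mathrm F}^2\le C\Big(r_{n,T}+\frac{\|v\|^2}{n^2\rho}\Big).
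$$

*(c) If $n\rho\sqrt T\ge C_0$, both estimators are computed in time polynomial in $n$, $T$ and $N$.*

In (c), convex programs and eigendecompositions count as polynomial-time operations, as is customary.

Suppose that $b=0$. If $m\ge C\log(eT)$ with $C$ large, then $e^{-cm}\lesssim1/(Tm)$, and Theorem 1 gives

$$
\mathbb E\operatorname{dist}^2(\hat Z,Z)\le \frac{C}{T\rho}. \tag{5}
$$

This condition concerns the number of events in a whole snapshot, and says nothing about the number per node.

For example, take $T=n^2$ and $\rho=C(\log n)/n^2$. There are $n^3$ baselines and only about $n^2\log n$ events. Each node is isolated in all but a fraction of about $(\log n)/n$ of the snapshots. The oracle rate is nevertheless attained, in polynomial time. At the other extreme, when $\rho\asymp1$, the bound (5) holds for $T\le e^{cn^2}$.

**Remark 1.** In the model of He et al. (2025), the matrix $G=Z\Lambda_tZ^\top$ does not depend on $t$. Part (b) with uniform weights gives $\mathbb E\|\hat G_v-G\|_{\mathrm F}^2/n\lesssim 1/T+e^{-cn^2}$. Their penalized likelihood bound is $(1/T+1/n)\log^2(nT)$. Taking $v$ to be a coordinate vector estimates the interaction at a single time point.

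**Remark 2.** Consider the Poisson degree-corrected block model (Karrer and Newman, 2011) with $k+1$ shared communities, and with degree parameters and block rates that change from layer to layer. It has the form (1), with $Z\Lambda_tZ^\top$ the doubly centered matrix of log block rates. Rows of $Z$ in different communities are at distance at least $2$. Approximate $(k+1)$-means applied to $\hat Z$ therefore misclassifies a fraction $O\{\operatorname{dist}^2(\hat Z,Z)/n\}$ of the nodes (Lei and Rinaldo, 2015, Lemma 5.3). Under Condition 1, the communities are thus recovered consistently in polynomial time when $n\rho\sqrt T\to\infty$ and $n^2\rho\to\infty$.

**Remark 3.** The estimator uses $\rho$, but any value within a constant factor will do, because that factor can be absorbed into the baselines. The total count in an independently thinned half of the data supplies such a value with probability at least $1-2e^{-cN}$.

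### 3.2 Related Works

Table 1 compares results for nonlinear links.

**Table 1.** Order of $\operatorname{dist}^2(\hat Z,Z)$. Logarithmic factors are omitted except in the last row.

| Work | Time-varying nuisance | Regime | Error |
|---|---|---|---|
| Zhang et al. (2020) | $\alpha_{it},\Lambda_t$ | dense | $1+1/T$ |
| He et al. (2025) | $\alpha_{it}$ | dense | $1/T+1/n$ |
| Tian et al. (2024) | additional factors | each layer estimable | $1/T+1/n$ |
| Xie and Huang (2026) | $\alpha_{it},\Lambda_t$ | dense, $T\ll\sqrt n$ | node-wise limits at the oracle scale |
| Theorem 1 | $\alpha_{it},\Lambda_t$ | $n^2\rho\ge C\log(eT)$ | $1/(T\rho)$ |

Xie and Huang (2026) study the same linear predictor as (1), with every $\Lambda_t$ nonsingular. They cover general edge distributions and prove limit theorems, which we do not. Liu et al. (2026) also develop inference, assuming that the array of baselines has fixed rank. To our knowledge, even consistency was unknown for model (1) when $d$ is bounded.

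For multilayer block models without degree parameters, Lei and Lin (2023) give a spectral method that works down to $n\rho\sqrt T\asymp\sqrt{\log n}$. Lei et al. (2024) identify $nT\rho\asymp1$ as the statistical threshold in the two-block case. They also give low-degree evidence for a computational threshold at $n\rho\sqrt T\asymp1$, up to logarithmic factors. Agterberg (2026) studies related limits for a linear common subspace model. Agterberg et al. (2025) allow layer-specific degree parameters, but their method embeds each layer separately.

Several ingredients of our construction come from earlier work.

- Differencing out node effects over tetrads is due to Charbonneau (2017), Graham (2017) and Jochmans (2017). Resende et al. (2025) treat multi-way count data. These papers estimate regression coefficients. The exponential loss in (2) is that of boosting (Friedman et al., 2000).
- Lemma 1 is a relative of higher-order influence functions (Robins et al., 2008) and higher-order Neyman orthogonality (Bonhomme et al., 2024, 2026). We need an order proportional to the sample size, with a variance that does not grow with the order. Our proof uses Leibenzon's division formula (Rudin, 1980).
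- The use of fresh data at each iteration is standard; see Balakrishnan et al. (2017).
- The initialization uses Grothendieck's inequality as in Guédon and Vershynin (2016). It then enumerates over a coarse partition, in the spirit of Frieze and Kannan (1999) and Arora et al. (2010).

### 3.3 Initial Estimation

The initial estimator has two stages. The constants $C_1,\gamma,\varepsilon$ are chosen in Appendix D.

**Stage 1: partition the nodes.** If $T\min(d,d^2)<C_0$, use the partition into singletons. Otherwise, proceed as follows with the first copy.

(a) Split each snapshot into $u=\lceil d\rceil$ parts. In each part, consider every node that receives at least two events, and record $e_ie_{i'}^\top$, where $i,i'$ are the senders of the first two. Let $Y$ be the sum of all records divided by $N_2=nTd^2/u$.

(b) Let $\hat W$ be the Frobenius projection of $n^2Y$ onto $\mathcal W=\{W\succeq0:\max_iW_{ii}\le C_1\}$.

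(c) Write the part of the eigendecomposition of $\hat W$ with eigenvalues above $\gamma n$ as $VV^\top$. Take a cubic grid with cells of diameter $\sqrt\gamma$, and group the nodes by the cell that contains their row of $V$.

**Stage 2: search over cell-wise constant matrices.** Fix finite $\varepsilon$-nets inside $\{\|x\|\le M\}$ and $\{\Lambda=\Lambda^\top:\|\Lambda\|_{\mathrm F}\le M\}$. Using $L$ tetrads from each usable snapshot of the second copy, minimize

$$
\frac1{TL}\sum_{t\text{ usable}}\ \sum_{l=1}^L\exp\big\{-\langle S_{\tau_{t,l}},X\Lambda_t'X^\top\rangle\big\}. \tag{6}
$$

Here each $\Lambda'_t$ ranges over the second net. The matrix $X$ is constant on cells, has rows in the first net, and satisfies $X^\top JX\succeq(n/4)I_k$. With $\hat X$ a minimizer, return $\check Z=\sqrt nJ\hat X(\hat X^\top J\hat X)^{-1/2}$.

By construction, $1_n^\top\check Z=0$, $\check Z^\top\check Z=nI_k$, and the rows of $\check Z$ have norm at most $4M$. In particular, $\check Z\in\mathcal C$.

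**Theorem 2.** *Assume Condition 1 and fix $\delta\in(0,1/2]$. There are tuning constants, and constants $b_0,c,C,C_0>0$, depending only on $(k,M,\delta)$, such that if $b\le b_0$, $m\ge C_0$ and $N\ge C_0n$, then*

$$
\Pr\big\{\check Z\text{ exists and }\|P_{\check Z}^\perp Z\|_n^2\le\delta^2/2\big\}\ge1-Ce^{-cm}.
$$

*If also $Td^2\ge C_0$, the computation takes polynomial time.*

The eigenvectors of $\hat W$ need not estimate $Z$. We show instead that $z_i$ is approximately a function of the $i$th row of $V$. This function depends on the nuisance parameters, but it can be taken constant on a bounded number of cells, so Stage 2 can search for it.

## 4. Lower Bounds

**Theorem 3.** *Let $M\ge\sqrt{2k+4}$ and $n\ge16k$. Let $\mathfrak R$ be the minimax value of $\mathbb E\operatorname{dist}^2(\hat Z,Z)/n$ over Condition 1 with $b=0$. Then*

$$
\mathfrak R\ge c\min\Big\{1,\frac1{nT\rho}\Big\},\qquad\text{and, if }k\ge2,\qquad 
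\mathfrak R\ge c\min\Big\{1,\frac1{nT\rho\,\min(1,n^2\rho)}\Big\}.
$$

Theorems 1 and 3 show that $\mathfrak R\asymp\min\{1,(nT\rho)^{-1}\}$ whenever $m\ge C\log(eT)$. For $k\ge2$, the oracle rate fails if $m\to0$ while $nT\rho\to\infty$. The number of events per snapshot that is needed therefore lies between order $1$ and order $\log T$.

For the condition in Theorem 1(c), we record a Poisson version of the low-degree bound of Lei et al. (2024). Under $\mathbb Q$, let all counts have mean $\rho$. Under $\mathbb P$, let them have means $\rho(1+\epsilon_t\sigma_i\sigma_j/2)$, where $\epsilon_t$ and $\sigma_i$ are independent uniform signs. When $|\sum_i\sigma_i|\le n/2$, centering and scaling $\sigma$ turns this into an instance of Condition 1 with $k=1$ and an absolute constant $M$.

**Proposition 1.** *If $n\rho\sqrt{TD}\le1/3$, every polynomial $f$ of degree at most $D$ in the counts satisfies*

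$$(\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f)^2\le3n\rho\sqrt{TD}\,\operatorname{Var}_{\mathbb Q}f .$$

With $D$ polylogarithmic, this is the usual evidence that the condition in Theorem 1(c) cannot be weakened beyond logarithmic factors. It is not a proof of computational hardness.

## 5. Continuous Time Stamps

Suppose that the pairs $i\le j$ generate independent Poisson processes on $[0,1]$ with intensities

$$
\rho_0\exp\{\alpha_i(s)+\alpha_j(s)+z_i^\top\Lambda(s)z_j\}.
$$

Assume Condition 1, with $\int_0^1\Lambda(s)^2ds$ in part (ii). Assume also that every $\alpha_i$, and $\Lambda$ in Frobenius norm, is Hölder continuous with exponent $\beta\in(0,1]$ and constant $M$. Put $N=n^2\rho_0$.

**Corollary 1.** *For $N\ge2$, there is a polynomial-time estimator such that*

$$
\frac1n\,\mathbb E\operatorname{dist}^2(\hat Z,Z)\le C\Big\{\frac nN+\Big(\frac{\log N}N\Big)^{4\beta}\Big\},
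$$

*where $C$ depends on $(k,M,\beta)$.*

For $\beta>1/4$, the bound is of order $n/N$, with no growth condition linking $n$ and $N$. Theorem 3 with $T=1$ shows that this order is optimal for $N\ge n$, even for constant paths.

## 6. Discussion

The latent space can be learned at the oracle rate in regimes where no baseline can be estimated and no snapshot can be embedded. This addresses together the questions of He et al. (2025) about sparsity, time-varying interactions and continuous time.

The result has several limitations. It concerns rates, and repeated sample splitting loses a constant factor, so efficient inference in the sparse regime remains open. The enumeration in Stage 2 has bounded size for fixed $(k,M)$, but the bound is extremely large. Theorem 1(c) is therefore a statement about complexity, and we report no numerical results. The proofs use Poisson thinning, bounded parameters and, as in He et al. (2025), observed diagonal counts. They do not cover binary edges. Finally, we do not determine the minimax rate when $m\ll\log T$.

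## Appendix A. Preliminaries

Condition 1 gives $\pi_t(i,j)\asymp n^{-2}$, and hence $w_t(\tau)\asymp n^{-4}$. For independent uniform $i,i'$, we have $\mathbb E(e_i-e_{i'})(e_i-e_{i'})^\top=2J/n$. It follows that, for symmetric $G$,

$$
n^{-4}\sum_\tau\langle S_\tau,G\rangle^2=\|G\|_J^2 .
$$

Differentiating (2) and using $\cosh\ge1$, we obtain, for all symmetric $G$ and $V$,

$$
D^2\ell_t(G)[V,V]\ge c\|V\|_J^2. \tag{A.1}
$$

On bounded intervals, $\cosh x-1\asymp x^2$ and $x\sinh x\asymp x^2$. Hence, if the entries of $G$ are bounded by a constant,

$$
c\|G-\Gamma_t\|_J^2\le\ell_t(G)-\ell_t(\Gamma_t)\le C\|G-\Gamma_t\|_J^2, \tag{A.2}
$$

$$
D\ell_t(G)[G-\Gamma_t]\ge c\|G-\Gamma_t\|_J^2,\qquad |D\ell_t(G)[V]|\le C\|G-\Gamma_t\|_J\|V\|_J . \tag{A.3}
$$

For any $X$ and $\Lambda$, we have $P_X^\perp J(X\Lambda X^\top-\Gamma_t)J=-P_X^\perp Z\Lambda_tZ^\top-P_X^\perp\Xi_tJ$. Since $Z^\top Z=nI_k$, this gives

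$$
\|P_X^\perp Z\Lambda_t\|_n\le\|X\Lambda X^\top-\Gamma_t\|_J+b . \tag{A.4}
$$

## Appendix B. Proof of Lemma 1

**Step 1: an operator on power series.** Fix $\varrho\in(0,1]$. For a series $f(h)=\sum_{q\ge0}f_q[h,\dots,h]$ with symmetric multilinear coefficients, put $\|f\|_\varrho=\sum_q\varrho^q\|f_q\|$. Then $\|f(h)\|\le\|f\|_\varrho$ whenever $\|h\|\le\varrho$. For an $\mathbb R^p$-valued series $\phi$, define

$$
(\mathcal D_\phi f)(h)=\sum_{q\ge1}f_q[\phi(h),h,\dots,h].
$$

This expression is bilinear in $(\phi,f)$. Inserting $\phi_{q'}$ into $f_q$ produces a multilinear map of degree $q+q'-1$ and norm at most $\|f_q\|\|\phi_{q'}\|$. Symmetrization does not increase this norm. Therefore

$$
\|\mathcal D_\phi f\|_\varrho\le\|\phi\|_\varrho\|f\|_\varrho/\varrho . \tag{B.1}
$$

If $\phi(h^*)=h^*$ and $\|h^*\|\le\varrho$, the definition gives

$$
f(h^*)=f(0)+(\mathcal D_\phi f)(h^*). \tag{B.2}
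$$

**Step 2: a pilot and a contraction.** Let $\kappa=K^{-2}e^{-K^2}$ and $\theta=\kappa/(4K)$. On the ball of radius $K$, we have $4\theta I_p\preceq\kappa\nabla^2F\preceq I_p$. For a point $\tilde\lambda$ in that ball, set

$$
\phi(h)=h-\kappa\nabla F(\tilde\lambda+h)=h+\kappa\,\mathbb E\{ye^{-\langle y,\tilde\lambda+h\rangle}\},\qquad h^*=\lambda^*-\tilde\lambda .
$$

Then $\phi(h^*)=h^*$. Moreover, $\|\phi_0\|\le\|h^*\|$, $\|\phi_1\|\le1-4\theta$, and $\|\phi_q\|\le K^q/q!$ for $q\ge2$. Choose $\varrho=\theta e^{-K}$. On the event $\mathcal E=\{\|h^*\|\le\theta\varrho\}$,

$$
\|\phi\|_\varrho\le\theta\varrho+(1-4\theta)\varrho+e^K\varrho^2=(1-2\theta)\varrho .
$$

Take $\tilde\lambda$ to minimize the empirical version of $F$, based on $\lfloor L/2\rfloor$ observations, over a sufficiently fine finite net of the ball. Hoeffding's inequality on the net and strong convexity give $\Pr(\mathcal E^c)\le Ce^{-c_2L}$ for a constant $c_2>0$.

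**Step 3: the functional.** From the remaining observations, form $Q=\lfloor c_1L\rfloor$ disjoint folds of sizes $L_s=L_0+\lfloor L/(8s^2)\rfloor$. They fit if $c_1L_0\le1/4$. Let $\hat\phi_s$ be $\phi$ with the expectation replaced by the average over fold $s$.

Given $\tilde\lambda$, the $q$th coefficient of $\hat\phi_s-\phi$ is a centered average of tensors with Hilbert–Schmidt norm at most $K^q/q!$. This norm dominates the multilinear norm. By Minkowski's inequality,

$$
\{\mathbb E(\|\hat\phi_s-\phi\|_\varrho^2\mid\tilde\lambda)\}^{1/2}\le e^KL_s^{-1/2}. \tag{B.3}
$$

Choose the integer $L_0\ge1$ so that $e^KL_0^{-1/2}\le\theta\varrho$. Define

$$
f^{(0)}=f(\tilde\lambda+\cdot),\qquad f^{(s)}=\mathcal D_{\hat\phi_s}f^{(s-1)},\qquad \mathcal Af=\sum_{s=0}^{Q-1}f^{(s)}(0).
$$

Each application of $\mathcal D$ lowers degrees by at most one. Thus $\mathcal Af$ involves only the Taylor coefficients of degree less than $Q$, of which there are at most $Q^p$. This proves the computational claim.

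**Step 4: the error on $\mathcal E$.** Condition on a pilot for which $\mathcal E$ holds. Put $\zeta_s=(\mathcal D_{\hat\phi_s-\phi}f^{(s-1)})(h^*)$. These are martingale differences, because fold $s$ is independent of $f^{(s-1)}$ and $\mathbb E\hat\phi_s(h^*)=\phi(h^*)$. By (B.2),

$$f^{(s-1)}(h^*)=f^{(s-1)}(0)+f^{(s)}(h^*)-\zeta_s .$$

Summing over $s$ gives

$$
\mathcal Af-f(\lambda^*)=\sum_{s=1}^Q\zeta_s-f^{(Q)}(h^*).
$$

Independence, (B.1) and (B.3) imply

$$
\mathbb E\|f^{(s)}\|_\varrho^2\le(1-\theta)^{2s}\|f\|_{\mathrm{an}}^2,\qquad 
\mathbb E\|\zeta_s\|^2\le C(1-\theta)^{2s}s^2L^{-1}\|f\|_{\mathrm{an}}^2 .
$$

The conditional bias is therefore at most $(1-\theta)^Q\|f\|_{\mathrm{an}}$. By orthogonality of the $\zeta_s$, the conditional mean squared error is at most $C\|f\|_{\mathrm{an}}^2/L$.

**Step 5: the error on $\mathcal E^c$.** We always have $\|\hat\phi_s\|_\varrho/\varrho\le B:=(1+e^K)/\varrho$. Hence $\|\mathcal Af-f(\lambda^*)\|\le(Q+1)B^Q\|f\|_{\mathrm{an}}$. Neither $B$ nor $c_2$ depends on $c_1$. For small enough $c_1$, we have $(Q+1)^2B^{2Q}\Pr(\mathcal E^c)\le Ce^{-c_2L/2}$. Both bounds follow. ∎

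## Appendix C. Technical Results for the Debiased Tetrad Estimator

In Lemmas 2 and 3, we fix $\check Z$ with $\|P_{\check Z}^\perp Z\|_n^2\le\delta^2/2$, where $\delta\le1/2$. The constants in these two lemmas do not depend on $\delta$.

The singular values of $O=\check Z^\top Z/n$ are the cosines of the principal angles $\vartheta_a$ between the two column spaces, and $\sum_a\sin^2\vartheta_a\le\delta^2/2$. In particular, $\cos^2\vartheta_a\ge7/8$. Put

$$
Z^\circ=ZO^{-1},\qquad\Lambda_t^\circ=O\Lambda_tO^\top .
$$

Then $Z^\circ\Lambda_t^\circ Z^{\circ\top}=Z\Lambda_tZ^\top$ and $\|\Lambda_t^\circ\|_{\mathrm F}\le M$. Also $\check Z^\top Z^\circ=nI_k$, the rows of $Z^\circ$ have norm at most $2M$, and $\|Z^\circ-\check Z\|_n^2=\sum_a\tan^2\vartheta_a\le\delta^2$. Thus $Z^\circ\in\mathcal C$.

Every $X\in\mathcal C$ satisfies $\check Z^\top(X-\check Z)=0$, and hence $nI_k\preceq X^\top X\preceq2nI_k$.

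### C.1 The Profiled Gradient

**Lemma 2.** *For $X\in\mathcal C$ and $H=X-Z^\circ$:*

*(i) $\|\Lambda_t(X)-\Lambda_t^\circ\|_{\mathrm F}+\|g_t(X)\|_n\le C(\|H\|_n+b)$;*

*(ii) $\langle g_t(X),H\rangle_n\ge c\|P_X^\perp Z\Lambda_t\|_n^2-C(\|H\|_n^4+b^2)$;*

*(iii) $\|H\|_n^2/2\le\|P_X^\perp Z\|_n^2\le\|H\|_n^2$.*

*Proof.* (i) We have $\|XVX^\top\|_J\ge\|V\|_{\mathrm F}$. By (A.1), the map $\Lambda\mapsto\ell_t(X\Lambda X^\top)$ is therefore strongly convex with modulus $c$. By (A.3), its gradient at $\Lambda_t^\circ$ has norm at most $C\|X\Lambda_t^\circ X^\top-\Gamma_t\|_J\le C(\|H\|_n+b)$. This bounds $V:=\Lambda_t(X)-\Lambda_t^\circ$.

Write $\Lambda=\Lambda_t(X)$, $G=X\Lambda X^\top$ and $\Delta=G-\Gamma_t$. The entries of $G$ are bounded, and $\|\Delta\|_J\le C(\|H\|_n+b)$. By (3), for every $U\in\mathbb R^{n\times k}$,

$$
\langle g_t(X),U\rangle_n=D\ell_t(G)[U\Lambda X^\top+X\Lambda U^\top].
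$$

Together with (A.3), this gives $\|g_t(X)\|_n\le C\|\Delta\|_J$.

(ii) Substituting $Z^\circ=X-H$ into $\Gamma_t$ gives

$$
H\Lambda X^\top+X\Lambda H^\top=\Delta-XVX^\top+\Omega,\qquad 
\Omega=HVX^\top+XVH^\top+H\Lambda_t^\circ H^\top+\Xi_t .
$$

By (i) and $\|H\|_n\le1$, we have $\|\Omega\|_J\le C(\|H\|_n^2+b)$. Optimality of $\Lambda$ gives $D\ell_t(G)[XVX^\top]=0$. Hence, by (A.3),

$$
\langle g_t(X),H\rangle_n\ge c\|\Delta\|_J^2-C\|\Delta\|_J\|\Omega\|_J\ge\tfrac c2\|\Delta\|_J^2-C\|\Omega\|_J^2 .
$$

Now apply (A.4).

(iii) Since $Z=(X-H)O$, we have $P_X^\perp Z=-P_X^\perp HO$. This gives the upper bound. Next, $1_n^\top H=0$ and $X^\top H=(X-\check Z)^\top H$. Therefore

$$\|(I_n-P_X^\perp)H\|_n\le\|X^\top H\|_{\mathrm F}/n\le\delta\|H\|_n .$$

It follows that $\|P_X^\perp Z\|_n^2\ge\frac78\cdot\frac34\|H\|_n^2$. ∎

**Lemma 3.** *For fixed $X\in\mathcal C$ and $m\ge C$,*

$$
\|\mathbb E\hat g_t(X)-g_t(X)\|_n\le Ce^{-cm},\qquad\mathbb E\|\hat g_t(X)-g_t(X)\|_n^2\le Cn/m,
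$$

$$
\|\mathbb E\hat\Lambda_t(X)-\Lambda_t(X)\|_{\mathrm F}\le Ce^{-cm},\qquad\mathbb E\|\hat\Lambda_t(X)-\Lambda_t(X)\|_{\mathrm F}^2\le C/m .
$$

*Proof.* Both targets are bounded by Lemma 2(i). The event that the snapshot is unusable therefore contributes at most $Ce^{-cm}$ to each bound, and we may condition on its complement.

The matrices $y_\tau$ are bounded. By Lemma 2(i) and the strong convexity shown in its proof, Lemma 1 applies with $K=K(k,M)$. Taking $f=\mathrm{id}$ gives the second line.

For the first line, let $f=\mathbb E_{\nu_t}\psi_\tau$, with values normed by $\|\cdot\|_n$. The matrix $S_\tau X$ has bounded rows, and its $i$th row vanishes unless node $i$ appears in $\tau$. Hence, for $\|\Lambda\|_{\mathrm F}\le K$ and unit directions, the $i$th row of $D^q\psi_\tau(\Lambda)$ has norm at most $C^{q+1}n\,1\{i\in\tau\}$. A tetrad contains at most four nodes, and each node appears with probability at most $C/n$. Therefore

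$$
\|\psi_\tau\|_{\mathrm{an}}\le C\sqrt n,\qquad\|f\|_{\mathrm{an}}\le C .
$$

Given $\mathcal A_t$, the summands in (4) are independent with mean $\mathcal A_tf$. Since $f\{\Lambda_t(X)\}=g_t(X)$, Lemma 1 gives the bias bound. Applying that lemma to $f$ and to each fixed $\psi_\tau$ also gives

$$
\mathbb E\|\hat g_t-g_t\|_n^2\le\mathbb E\|\mathcal A_tf-g_t\|_n^2+L^{-1}\max_\tau\mathbb E\|\mathcal A_t\psi_\tau\|_n^2\le Cn/L .\qquad∎
$$

### C.2 Proof of Theorem 1

**Step 1: reductions.** Both normalized losses are always bounded by a constant. We may therefore assume that $b\le b_0$, $m\ge C_0$ and $N\ge C_0n$. We may also discard events of probability $O(r_{n,T})$. By Theorem 2, we can condition on an initial estimator as above. It is independent of the third and fourth copies.

The split in Step (2) of the estimator gives $\min(m,N^{1/3}/2)\le m'\le N^{1/3}$. Hence $m'$ is large if $C_0$ is, and

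$$
T'm'=N,\qquad T'\ge m'^2,\qquad e^{-cm'}\le e^{-cm}+C/N. \tag{C.1}
$$

**Step 2: the batches.** We have $p_rT'\ge T'/(2R)\ge m'/4$. Apply Bernstein's inequality to $|\mathcal T_r|$ and to each entry of $\sum_{t\in\mathcal T_r}\Lambda_t^2$. Outside an event of probability $CRe^{-cm'}\le Ce^{-cm'/2}$, every batch satisfies

$$
|\mathcal T_r|\le2p_rT',\qquad\frac1{p_rT'}\sum_{t\in\mathcal T_r}\Lambda_t^2\succeq\frac1{2M}I_k .
$$

Condition on such batches, and put $\bar g_r=(p_rT')^{-1}\sum_{t\in\mathcal T_r}g_t$. Parts (ii) and (iii) of Lemma 2 give

$$\langle\bar g_r(X),H\rangle_n\ge c\|H\|_n^2-C\|H\|_n^4-Cb^2 .$$

Since $\|H\|_n\le2\delta$, we can fix $\delta=\delta(k,M)$ so small that, on all of $\mathcal C$,

$$
\langle\bar g_r(X),H\rangle_n\ge c_3\|H\|_n^2-Cb^2,\qquad\|\bar g_r(X)\|_n\le C(\|H\|_n+b). \tag{C.2}
$$

**Step 3: contraction.** The data in batch $r$ are independent of $X^{r-1}$. Given $X^{r-1}$, Lemma 3 shows that the estimated batch gradient has mean $\bar g_r(X^{r-1})+B_r$ with $\|B_r\|_n\le Ce^{-cm'}$. By independence across snapshots, its total variance in $\|\cdot\|_n$ is at most $Cn/(p_rN)$.

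Put $H^r=X^r-Z^\circ$. Projection onto $\mathcal C$ does not increase the distance to $Z^\circ$. For a sufficiently small constant $\eta$, (C.2) gives

$$
\begin{aligned}
\mathbb E(\|H^r\|_n^2\mid X^{r-1})&\le\|H^{r-1}-\eta\{\bar g_r(X^{r-1})+B_r\}\|_n^2+\frac{Cn}{p_rN}\\
&\le(1-\eta c_3)\|H^{r-1}\|_n^2+C\Big(b^2+e^{-cm'}+\frac n{p_rN}\Big).
\end{aligned}
$$

Now $1/p_r\le4(R-r+1)^2$, the series $\sum_jj^2(1-\eta c_3)^{j-1}$ converges, and $R\ge m'$. Iterating and using (C.1) yields $\mathbb E\|H^R\|_n^2\le Cr_{n,T}$.

**Step 4: conclusion.** Let $X=X^R$. For the principal angles between $X$ and $Z$, we have $1-\cos\vartheta\le\sin^2\vartheta$. By Lemma 2(iii),

$$\operatorname{dist}^2(\hat Z,Z)/n\le2\|P_X^\perp Z\|_n^2\le2\|H^R\|_n^2 .$$

This proves (a).

Given $X$, the matrices $\hat\Lambda_t(X)$ are independent. Lemmas 2(i) and 3 give

$$
\mathbb E\Big(\big\|\bar\Lambda-\textstyle\sum_tv_t\Lambda_t^\circ\big\|_{\mathrm F}^2\,\Big|\,X\Big)\le C\big(\|v\|^2/m+e^{-cm}+\|H^R\|_n^2+b^2\big).
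$$

Since $\sum_tv_tZ\Lambda_tZ^\top=Z^\circ(\sum_tv_t\Lambda_t^\circ)Z^{\circ\top}$, part (b) follows from the triangle inequality. Part (c) follows from Theorem 2 and the computational claim in Lemma 1. ∎

## Appendix D. Technical Results for the Initial Estimator

Let $\Pi$ be the orthogonal projector that averages over the cells of the partition, and put $\Pi^\perp=I_n-\Pi$.

### D.1 The Partition

**Lemma 4.** *For every $\varepsilon>0$, there are $\gamma,b_0,C_0,c_\varepsilon,C_\varepsilon>0$, depending only on $(k,M,\varepsilon)$, with the following property. If $b\le b_0$ and $T\min(d,d^2)\ge C_0$, then Stage 1 produces at most $C_\varepsilon$ cells, and $\|\Pi^\perp Z\|_n\le\varepsilon$ with probability at least $1-e^{-c_\varepsilon m}$.*

*Proof.* **Step 1: the mean of the records.** Records for different parts or different receiving nodes are independent, because the directed counts are independent. In one part, a node receives a Poisson number of events with mean of order $d/u\le1$. It therefore produces a record with probability of order $(d/u)^2$.

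Given a record at node $l$ in a part of snapshot $t$, the two senders are independent, with law proportional to

$$
f_{tl}(i)=\exp(\alpha_{it}+z_i^\top\Lambda_tz_l+\xi_{t,il}).
$$

Consequently,

$$
W:=n^2\,\mathbb EY=\frac1{nT}\sum_{t,l}c_{tl}f_{tl}f_{tl}^\top,\qquad c\le c_{tl}\le C. \tag{D.1}
$$

We choose $C_1=C_1(k,M)$ so that $W\in\mathcal W$.

**Step 2: estimation of $W$.** Grothendieck's inequality implies that, for every $W'\in\mathcal W$ and every real $n\times n$ matrix $B$,

$$|\langle W',B\rangle|\le2C_1\max_{s,s'\in\{\pm1\}^n}s^\top Bs' .$$

Since $\hat W$ is a projection onto a convex set containing $W$,

$$
\|\hat W-W\|_{\mathrm F}^2\le\langle\hat W-W,\,n^2Y-W\rangle\le4C_1n^2\max_{s,s'}s^\top(Y-\mathbb EY)s' .
$$

For fixed $s,s'$, the variable $N_2s^\top Ys'$ is a sum of independent terms in $[-1,1]$, with total variance at most $CN_2$. For $\gamma\le1$, Bernstein's inequality and a union bound give

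$$
\Pr(\|\hat W-W\|_{\mathrm F}>\gamma n)\le4^n e^{-c\gamma^4N_2}.
$$

We have $N_2\ge nT\min(d,d^2)/2\ge C_0n/2$. Also $N_2\ge m/2$ when $C_0\ge1$: if $d\le1$, then $N_2=mTd$, and otherwise $N_2\ge N/2$. For $C_0$ large in terms of $\gamma$, the probability above is thus at most $e^{-c\gamma^4m/4}$. We work on the complementary event.

**Step 3: the cells.** Since $\operatorname{tr}\hat W\le C_1n$, the matrix $V$ has at most $C_1/\gamma$ columns. Its rows have norm at most $\sqrt{C_1}$. The number of cells is therefore bounded in terms of $C_1$ and $\gamma$. By construction, $\|\Pi^\perp V\|_{\mathrm F}^2\le\gamma n$ and $\|\hat W-VV^\top\|_{\mathrm{op}}\le\gamma n$. Hence

$$
\|\Pi^\perp W\Pi^\perp\|_{\mathrm{op}}\le3\gamma n. \tag{D.2}
$$

**Step 4: averaged profiles are nearly constant on cells.** For the analysis only, fix $\theta>0$. Partition the times into classes $\mathcal U$ on which $\Lambda_t$ has diameter at most $\theta$. Partition the nodes into classes $\mathcal V$ on which $z_l$ has diameter at most $\theta$. The number of pairs $(\mathcal U,\mathcal V)$ can be bounded by a constant $R_\theta$.

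For one such pair, let $\omega=|\mathcal U||\mathcal V|/(nT)$, and let $\bar f$ be the average of $f_{tl}$ over $\mathcal U\times\mathcal V$. Jensen's inequality and (D.1) give $\bar f\bar f^\top\preceq CW/\omega$. By (D.2), $\|\Pi^\perp\bar f\|_n^2\le C\gamma/\omega$.

The entries of $\bar f$ and $\Pi\bar f$ lie in $[c,C]$, and the entrywise logarithm $\log\Pi\bar f$ is constant on cells. Therefore

$$
\|\Pi^\perp\log\bar f\|_n\le\|\log\bar f-\log\Pi\bar f\|_n\le C\sqrt{\gamma/\omega}. \tag{D.3}
$$

**Step 5: the baselines cancel.** Let $\Lambda_{\mathcal U}$ and $z_{\mathcal V}$ denote the class means. Uniformly in $i$,

$$
\log\bar f(i)=\log\Big(\frac1{|\mathcal U|}\sum_{t\in\mathcal U}e^{\alpha_{it}}\Big)+z_i^\top\Lambda_{\mathcal U}z_{\mathcal V}+O(\theta+b).
$$

Multiply by $\omega z_{\mathcal V}^\top\Lambda_{\mathcal U}$ and sum over all pairs of classes. The first term disappears, because it does not depend on $\mathcal V$ and $\sum_{\mathcal V}|\mathcal V|z_{\mathcal V}=0$. For the second term, $Z^\top Z=nI_k$ gives

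$$\sum_{\mathcal U,\mathcal V}\omega\Lambda_{\mathcal U}z_{\mathcal V}z_{\mathcal V}^\top\Lambda_{\mathcal U}=\Sigma+O(\theta),\qquad\Sigma=T^{-1}\sum_t\Lambda_t^2 .$$

Thus

$$
\Big\|Z\Sigma-\sum_{\mathcal U,\mathcal V}\omega\,(\log\bar f)\,z_{\mathcal V}^\top\Lambda_{\mathcal U}\Big\|_n\le C(\theta+b).
$$

Apply $\Pi^\perp$, and use $\Sigma\succeq M^{-1}I_k$, (D.3) and $\sum\sqrt\omega\le\sqrt{R_\theta}$. We obtain

$$
\|\Pi^\perp Z\|_n\le C\big(\sqrt{R_\theta\gamma}+\theta+b\big).
$$

Choose $\theta$ and $b_0$ first, then $\gamma$, and finally $C_0$. ∎

### D.2 Proof of Theorem 2

**Step 1: a good candidate exists.** Let $\varepsilon\le1/4$. By Lemma 4, we may condition on a partition with $\|\Pi^\perp Z\|_n\le\varepsilon$. For singletons this holds trivially.

Round the rows of $\Pi Z$, and the matrices $\Lambda_t$, to their nets. This gives $\tilde X$ and $\tilde\Lambda_t$ with $\|\tilde X-Z\|_n\le2\varepsilon$. The smallest singular value of $J\tilde X$ is at least $(1-2\varepsilon)\sqrt n$, so the candidate is admissible. It satisfies $\|\tilde X\tilde\Lambda_t\tilde X^\top-\Gamma_t\|_J\le C(\varepsilon+b)$ for all $t$.

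**Step 2: uniform concentration.** By Markov's inequality, at most $T/(2M^3)$ snapshots are unusable, except with probability $Ce^{-cm}$. In that case,

$$
\frac1T\sum_{t\text{ usable}}\Lambda_t^2\succeq\frac1{2M}I_k. \tag{D.4}
$$

Condition on the numbers of events. The summands of (6) are then independent and bounded, and there are at most $e^{C_\varepsilon(n+T)}$ candidates. By Hoeffding's inequality, (6) is within $\varepsilon^2$ of its mean for all candidates, except with probability

$$2\exp\{C_\varepsilon(n+T)-c\varepsilon^4TL\}.$$

For large $C_0$, this is at most $2e^{-c_\varepsilon N}$, because $m\ge C_0$ and $N\ge C_0n$.

**Step 3: conclusion.** Compare the minimizer $(\hat X,\hat\Lambda'_1,\dots,\hat\Lambda'_T)$ with the candidate of Step 1. By (A.2),

$$
\frac1T\sum_{t\text{ usable}}\|\hat X\hat\Lambda_t'\hat X^\top-\Gamma_t\|_J^2\le C(\varepsilon^2+b^2).
$$

Now (A.4), (D.4) and $P_{\hat X}^\perp=P_{\check Z}^\perp$ give $\|P_{\check Z}^\perp Z\|_n^2\le C(\varepsilon^2+b^2)$. The constant does not depend on $\varepsilon$. The bound is therefore at most $\delta^2/2$ for small $\varepsilon$ and $b_0$.

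If $Td^2\ge C_0$, then $T\min(d,d^2)\ge C_0$, since $Td=N/n\ge C_0$. By Lemma 4, there are then only boundedly many candidates $X$. For each of them, the minimization in (6) separates over $t$. ∎

## Appendix E. Proofs for Sections 4 and 5

### E.1 Proof of Theorem 3

**Step 1: the configurations.** Fix $\vartheta\in(0,1/2]$, and set all baselines to zero.

For $k\ge2$, let $q=\lfloor n/(2k+4)\rfloor$ and $a^2=n/(4q)$. On the circle of radius $a$ in the first two coordinates, place $q$ nodes at each of the angles $j\pi/2$ and $j\pi/2+\vartheta$, for $j=0,\dots,3$. Pair each node at angle $j\pi/2$ with one at $j\pi/2+\vartheta$. On each remaining coordinate axis, place $q$ nodes at each of $\pm\sqrt2a$. Put all other nodes at the origin.

For $k=1$, let $q=\lfloor n/4\rfloor$ and $a^2=n/\{4q(1+\vartheta^2)\}$. Use $q$ pairs at $a(1\pm\vartheta)$ and $q$ pairs at $-a(1\pm\vartheta)$, with the other nodes at the origin.

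In both cases, Condition 1(iii) holds and $\|z_i\|^2\le2k+4$. There are $P\ge\max(8,cn)$ pairs. Their difference vectors $v_1,\dots,v_P$ satisfy $\|v_j\|\ge\vartheta/2$ and $\sum_j\|v_j\|^2\le n$.

For $\omega\in\{0,1\}^P$, let $Z_\omega$ exchange the two positions in each pair with $\omega_j=1$. Then

$$Z_\omega^\top Z_{\omega'}=nI_k-\sum_{j:\,\omega_j\ne\omega_j'}v_jv_j^\top\succeq0 .$$

The identity is therefore an optimal rotation, and

$$
\operatorname{dist}^2(Z_\omega,Z_{\omega'})=2\sum_{j:\,\omega_j\ne\omega_j'}\|v_j\|^2 .
$$

By the Varshamov–Gilbert bound (Tsybakov, 2009, Lemma 2.9), there are at least $1+2^{P/8}$ vectors $\omega$ at pairwise Hamming distance at least $P/8$. The corresponding squared distances are at least $cn\vartheta^2$.

**Step 2: single events carry no information.** For $k\ge2$, let

$$
\Lambda(\varphi)=\begin{pmatrix}\cos\varphi&\sin\varphi\\ \sin\varphi&-\cos\varphi\end{pmatrix}\oplus I_{k-2},\qquad\varphi\in[0,2\pi).
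$$

Then $\Lambda(\varphi)^2=I_k$. The expected number of events in a snapshot, $\bar m(\varphi)\asymp m$, does not depend on $\omega$, because $\omega$ only permutes the nodes. Take $\Lambda_t=\Lambda(\varphi_t)$, where the $\varphi_t$ are independent with density proportional to $e^{\bar m(\varphi)}$. Let $\bar P_\omega$ be the resulting law of one snapshot.

The probability of an empty snapshot does not depend on $\omega$. The probability that the only event is $\{i,j\}$ is a fixed multiple of $\int_0^{2\pi}\mu_{ij}(\omega,\varphi)\,d\varphi$. For two nodes on the circle, at angles $s_i$ and $s_j$,

$$z_i^\top\Lambda(\varphi)z_j=a^2\cos(s_i+s_j-\varphi),$$

so the integral does not depend on the angles. For all other pairs, $\mu_{ij}$ itself does not depend on $\omega$. Hence all the laws $\bar P_\omega$ agree on outcomes with at most one event.

**Step 3: the divergence.** Given $\varphi$ and the number $\mathsf n$ of events, the events are independent with a law $\pi_{\omega,\varphi}$. We have $|\log(\pi_{\omega,\varphi}/\pi_{\omega',\varphi})|\le C\vartheta$. The $\chi^2$ divergence between these two laws, and hence their Kullback–Leibler divergence, is at most $C\vartheta^2$.

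Apply the log-sum inequality to each outcome with at least two events. This gives

$$
\mathrm{KL}(\bar P_\omega,\bar P_{\omega'})\le C\vartheta^2\sup_\varphi\mathbb E(\mathsf n1\{\mathsf n\ge2\}\mid\varphi)
=C\vartheta^2\sup_\varphi\bar m(1-e^{-\bar m})\le C\vartheta^2m\min(1,m).
$$

Take $\vartheta^2=c\min[1,n/\{N\min(1,m)\}]$ with $c$ small. The divergence for $T$ snapshots is then at most $(\log2^{P/8})/16$. By Fano's inequality (Tsybakov, 2009, Theorem 2.5), every estimator has squared error at least $cn\vartheta^2$, with probability at least $c$, under one of these mixtures. Each mixture is supported on parameters that satisfy Condition 1. This proves both bounds for $k\ge2$.

For $k=1$, take $\Lambda_t=1$. The divergence per snapshot is at most $Cm\vartheta^2$, and the same argument applies with $\vartheta^2=c\min(1,n/N)$. ∎

### E.2 Proof of Proposition 1

The orthonormal Charlier polynomial of degree $q$ for $\mathrm{Poisson}(\rho)$ has mean $(\mu-\rho)^q/\sqrt{q!\rho^q}$ under $\mathrm{Poisson}(\mu)$. Expand $f$ in products of these polynomials. The Cauchy–Schwarz inequality and the multinomial theorem give

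$$
(\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f)^2\le\operatorname{Var}_{\mathbb Q}f\cdot\sum_{q=1}^D\frac{\mathbb E(\rho UV/4)^q}{q!}.
$$

Here $U=\sum_t\epsilon_t\epsilon_t'$ and $V=\{(\sum_i\sigma_i\sigma_i')^2+n\}/2$, where $(\epsilon',\sigma')$ is an independent copy of $(\epsilon,\sigma)$.

The variables $U$ and $V$ are independent. Khintchine's inequality gives $\mathbb E|U|^q\le(qT)^{q/2}$ and $\mathbb EV^q\le(2qn)^q$. Since $q!\ge(q/e)^q$, the $q$th term is at most $(en\rho\sqrt{TD}/2)^q$. Summing the geometric series proves the claim. ∎

### E.3 Proof of Corollary 1

We may assume that $N/n$ exceeds a large constant, since otherwise the bound is trivial.

Cut $[0,1]$ into $T$ equal windows, and let $\alpha_{it}$ and $\Lambda_t$ be the window averages. Within a window, the log intensity differs from its average by a function $h$ with mean zero and $|h|\le CT^{-\beta}$. The logarithm of the average of $e^h$ therefore lies in $[0,CT^{-2\beta}]$. Thus the window counts follow (1) with $\rho=\rho_0/T$ and $b=CT^{-2\beta}$.

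Moreover, $T^{-1}\sum_t\Lambda_t^2$ is within $CT^{-\beta}$ of $\int\Lambda^2$. Hence there is a constant $T_0$ such that, for all $T\ge T_0$, Condition 1 holds with $2M$ in place of $M$ and with $b\le b_0$.

Run Stage 1 of the initialization on the first copy with $T_0$ windows. There $d=N/(nT_0)$ is large, so Lemma 4 applies. It gives a bounded number of cells, with $\|\Pi^\perp Z\|_n\le\varepsilon$ except with probability $e^{-cN}$. These are the only properties of Stage 1 that the later proofs use.

Run all other steps with $T=\lceil N/(C'\log N)\rceil$ windows. For large $C'$, we have $e^{-cm}\le1/N$ and $b^2\le C(\log N/N)^{4\beta}$. The proof of Theorem 1 now gives both the error bound and the running time. ∎
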